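\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\rs}{\mathord{\restriction}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Th}{Th}

\newtheorem{assertion}{Assertion}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}

\title{The Namioka property and $\sigma$-fragmentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If there is a strongly compact cardinal or a proper class of Woodin cardinals, then a compact space $K$ has the Namioka property if and only if $C_p(K)$ is $\sigma$-fragmented by the norm. The equivalence fails if $0^\#$ does not exist.
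\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{nam74} Namioka proved that, for a \v Cech-complete space $B$ and a compact space $K$, every separately continuous function $B\times K\to\R$ is jointly continuous at all points of $G\times K$ for some dense $G_\delta$-set $G\subset B$. If this conclusion holds for all Baire spaces $B$, then $K$ is said to have the \emph{Namioka property}, or to be \emph{co-Namioka}. In \cite{tal85} Talagrand showed that some compact spaces lack this property. In \cite{jnr93} Jayne, Namioka and Rogers found a general sufficient condition: $K$ has the Namioka property whenever $C_p(K)$ is $\sigma$-fragmented by the supremum norm. In \cite{np92} Namioka and Pol obtained a counterexample to the converse, assuming that there is a coanalytic set of cardinality continuum without perfect subsets; see also \cite{tod05}. This left the problems of finding such a counterexample in ZFC and of characterizing the co-Namioka spaces; see, for example, \cite{bm07}. We show that large cardinals imply the converse of the Jayne--Namioka--Rogers theorem for all compact spaces (Theorem~\ref{t-compact}). Thus there is no counterexample in ZFC, unless these cardinals are inconsistent.

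The closest earlier result known to us is Todorcevic's solution \cite{tod07} of a problem of Haydon (see also \cite{rt20}). If there is a strongly compact cardinal, then every regular space that has a point-countable base and is not left-separated is the target of a nowhere constant continuous map from a nonempty Baire space. We take from that work the idea of building Baire spaces out of Woodin's stationary tower. The space $C_p(K)$, however, has a point-countable base only when $K$ is countable. Our main step (Assertions~\ref{a-generic} and~\ref{a-baire}) is a construction that works for an arbitrary space and an arbitrary local $\sigma$-ideal on it.

The relation between the two properties is summarized below.

\begin{theorem}\label{t-intro}
For a compact space $K$, consider the conditions
\begin{itemize}
\item[\rm(N)] $K$ has the Namioka property;
\item[\rm(F)] $C_p(K)$ is $\sigma$-fragmented by the norm.
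\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[\rm(a)] {\rm(F)} implies {\rm(N)}.
\item[\rm(b)] If there is a strongly compact cardinal, or a Woodin cardinal greater than the weight of $K$, then {\rm(N)} implies {\rm(F)}.
\item[\rm(c)] If $0^\#$ does not exist, then some scattered compact space satisfies {\rm(N)} but not {\rm(F)}.
\end{itemize}
\end{theorem}
\begin{proof}
(a) is the theorem of \cite{jnr93}; see Proposition~\ref{p-jnr}.

(b) is proved as Theorem~\ref{t-compact}.

(c) is proved as Theorem~\ref{t-sharp}.
\end{proof}

In (b), one strongly compact cardinal serves for compact spaces of all weights. The analogue of (b) holds for the weak topology of Banach spaces (Theorem~\ref{t-banach}). By (c), large cardinals are needed even for the consistency of the implication (N)$\Rightarrow$(F). We do not determine its exact consistency strength.

\section{Notation and preliminaries}

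By a space we mean a Tychonoff space. It makes no difference to our results whether this is also required of the Baire spaces in the definition of the Namioka property: the Baire spaces that we construct are Tychonoff, and no separation axioms are used for the others. We write $C_p(K)$ for $C(K)$ with the pointwise topology. A space is \emph{countably tight} if every point in the closure of a set is in the closure of a countable subset of it. By classical theorems of Arhangel'skii and Kaplansky, $C_p(K)$ is countably tight for compact $K$, and so is every Banach space in its weak topology (see \cite{arh92}).

Let $Y$ be a space and let $d$ be a metric on the set $Y$. Diameters refer to $d$, and topological terms refer to the topology of $Y$.

\begin{definition}
Let $\ep>0$.
\begin{itemize}
\item A set $A\subset Y$ is \emph{$\ep$-fragmented} if each nonempty subset of $A$ has a nonempty relatively open subset of diameter at most $\ep$. The family of countable unions of $\ep$-fragmented sets is denoted by $\cI_\ep$.
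\item $Y$ is \emph{$\sigma$-fragmented by $d$} if $Y\in\cI_\ep$ for all $\ep>0$.
\item $(Y,d)$ has the \emph{generic continuity property} if every continuous map from a Baire space to $Y$ is $d$-continuous at all points of a dense $G_\delta$-set.
\end{itemize}
\end{definition}

Open subspaces of Baire spaces are Baire. Hence the generic continuity property is equivalent to the following: for every nonempty Baire space $B$, continuous $\ph:B\to Y$ and $\ep>0$, there is a nonempty open $W\subset B$ with $\diam\ph(W)\le\ep$. Separately continuous functions on $B\times K$ correspond to continuous maps $B\to C_p(K)$. For compact $K$, joint continuity at all points of $\{b\}\times K$ corresponds to norm continuity at $b$. So $K$ has the Namioka property if and only if $C_p(K)$ with the norm metric has the generic continuity property.

\begin{proposition}[\cite{jnr93}]\label{p-jnr}
If $d$ is lower semicontinuous on $Y\times Y$ and $Y$ is $\sigma$-fragmented by $d$, then $(Y,d)$ has the generic continuity property.
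\end{proposition}
\begin{proof}
Let $B$, $\ph$, $\ep$ be as above. For some $\ep$-fragmented set $A$, the set $\ph^{-1}(A)$ is dense in a nonempty open $W\subset B$. Choose an open $U\subset Y$ such that $C=U\cap A\cap\ph(W)$ is nonempty and $\diam C\le\ep$. Then $\ph$ maps the nonempty open set $W\cap\ph^{-1}(U)$ into $\overline C$, and $\diam\overline C\le\ep$ by lower semicontinuity.
\end{proof}

\begin{definition}
A $\sigma$-ideal $\cI$ of subsets of a space $Y$ is \emph{local} if $A\in\cI$ whenever each point of $A$ has a neighborhood $U$ with $A\cap U\in\cI$. We allow $Y\in\cI$.
\end{definition}

For set theory we refer to \cite{jech}. We write $[A]^{\le\om}$ for the family of countable subsets of $A$, and $\cP_\kappa(A)$ for the family of subsets of size less than $\kappa$. The letter $\theta$ denotes a sufficiently large regular cardinal. Strongly compact cardinals are uncountable by convention; they and Woodin cardinals are inaccessible. If $\kappa$ is strongly compact, then every $\cP_\kappa(A)$ carries a $\kappa$-complete ultrafilter which is \emph{fine}: each $a\in A$ belongs to almost all $W\in\cP_\kappa(A)$.

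A set $S\subset[A]^{\le\om}$ is \emph{stationary} if, for every countable family of finitary operations on $A$ (constants included), some member of $S$ is closed under all of them. In particular, if $N\prec H_\theta$ is countable, $A,S\in N$ and $N\cap A\in S$, then $S$ is stationary.

\begin{proposition}[Jech, Menas; see {\cite[Chapter 8]{jech}}]\label{p-stat}
Let $\emptyset\ne A\subset A'$.
\begin{itemize}
\item[\rm(a)] The nonstationary subsets of $[A]^{\le\om}$ form a $\sigma$-ideal.
\item[\rm(b)] If $S\subset[A]^{\le\om}$ is stationary and $f(M)\in M$ for all $M\in S$, then $f$ is constant on a stationary set.
\item[\rm(c)] Images and preimages of stationary sets under the map $[A']^{\le\om}\to[A]^{\le\om}$, $M\mapsto M\cap A$, are stationary.
\end{itemize}
\end{proposition}

Let $\delta$ be inaccessible. The \emph{countable stationary tower} $\Q_{<\delta}$ consists of the pairs $p=(A_p,S_p)\in V_\delta$ such that $A_p\neq\emptyset$ and $S_p\subset[A_p]^{\le\om}$ is stationary. We say that a set $N$ \emph{satisfies} $p$ if $N\cap A_p\in S_p$. The order is given by $q\le p$ if $A_q\supset A_p$ and every member of $S_q$ satisfies $p$. In that case every set satisfying $q$ satisfies $p$.

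In the \emph{tower game}, players Empty and Nonempty alternately choose the terms of a sequence
\[
e_0\ge q_0\ge e_1\ge q_1\ge\dots
\]
in $\Q_{<\delta}$, with Empty choosing the $e_n$. Nonempty wins if some set satisfies all $e_n$. We call $\Q_{<\delta}$ \emph{precipitous} if Empty has no winning strategy.

\begin{proposition}[Woodin \cite{woo88}; see \cite{lar04,rt20}]\label{p-woodin}
If $\delta$ is a Woodin cardinal, then $\Q_{<\delta}$ is precipitous.
\end{proposition}

\section{Auxiliary Results}

\begin{assertion}\label{a-local}
Let $Y$ be a space.
\begin{itemize}
\item[\rm(a)] For every metric $d$ on $Y$ and every $\ep>0$, the $\sigma$-ideal $\cI_\ep$ is local.
\item[\rm(b)] Let $\cI$ be a local $\sigma$-ideal on $Y$ and let $A\subset Y$. If each nonempty subset of $A$ has a nonempty relatively open subset belonging to $\cI$, then $A\in\cI$.
\end{itemize}
\end{assertion}
\begin{proof}
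(a) Let $(U_\xi)$ be a well-ordered family of open sets covering $A$, and let $A\cap U_\xi=\bigcup_nA_{\xi,n}$ with $\ep$-fragmented $A_{\xi,n}$. The sets
\[
A_n=\bigcup_\xi\Bigl(A_{\xi,n}\setminus\bigcup_{\eta<\xi}U_\eta\Bigr)
\]
cover $A$. If $\emptyset\ne C\subset A_n$ and $\xi$ is least with $C\cap U_\xi\ne\emptyset$, then $C\cap U_\xi\subset A_{\xi,n}$. Hence $A_n$ is $\ep$-fragmented.

(b) Let $A_0$ be the union of all relatively open subsets of $A$ that belong to $\cI$. By locality, $A_0\in\cI$. If $A_0\ne A$, then there is an open $U$ with $\emptyset\ne U\cap(A\setminus A_0)\in\cI$. But then $U\cap A\in\cI$, so $U\cap A\subset A_0$, a contradiction.
\end{proof}

In the next two assertions $Y$ is a space with topology $\tau$, $\cI$ is a local $\sigma$-ideal on $Y$ with $Y\notin\cI$, and $H=\cP(Y)\cup\cP(\cP(Y))$. For a countable $M\subset H$, call a point $y\in Y$ \emph{$M$-generic} if
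\begin{itemize}
\item[(G1)] $y\notin A$ for all $A\in\cI\cap M$;
\item[(G2)] whenever $\cU\in M$, $\cU\subset\tau$ and $y\in\bigcup\cU$, there is $U\in\cU\cap M$ with $y\in U$.
\end{itemize}

\begin{assertion}\label{a-generic}
The set $S$ of those $M\in[H]^{\le\om}$ for which there is an $M$-generic point is stationary.
\end{assertion}
\begin{proof}
Call a map $h:Y\to H$ \emph{simple} if each nonempty subset of $Y$ has a nonempty relatively open subset on which $h$ is constant. If $h_1,\dots,h_k$ are simple and $f:H^k\to H$, then shrinking $k$ times shows that $f(h_1,\dots,h_k)$ is simple.

Fix a well-ordering of $\tau$. For $h:Y\to H$ define $h':Y\to H$ as follows. If $h(y)\subset\tau$ and $y\in\bigcup h(y)$, then $h'(y)$ is the first member of $h(y)$ containing $y$. Otherwise $h'(y)=\emptyset$.

If $h$ is simple, then so is $h'$. Indeed, suppose that $h$ has the constant value $\cU$ on a nonempty set $C$. If $\cU\subset\tau$ and some member of $\cU$ meets $C$, let $U$ be the first such member; then $h'=U$ on $C\cap U$. In the remaining case $h'=\emptyset$ on $C$.

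Now let $\mathcal F$ be a countable family of finitary operations on $H$. Let $\mathcal H$ be the smallest family of maps $Y\to H$ that contains the constant map $\emptyset$ and is closed under $h\mapsto h'$ and under $(h_1,\dots,h_k)\mapsto f(h_1,\dots,h_k)$ for all $f\in\mathcal F$. It is a countable family of simple maps. For every $y\in Y$, the countable set
\[
M_y=\{h(y):h\in\mathcal H\}
\]
is closed under $\mathcal F$, and (G2) holds for $y$ and $M_y$.

For $h\in\mathcal H$ put
\[
E_h=\{y\in Y: h(y)\in\cI\text{ and }y\in h(y)\}.
\]
A nonempty subset of $E_h$ on which $h$ is constant is contained in the value of $h$, and hence belongs to $\cI$. By Assertion~\ref{a-local}(b), $E_h\in\cI$. So there is a point $y\in Y\setminus\bigcup_{h\in\mathcal H}E_h$. For this point (G1) holds as well, and $M_y\in S$.
\end{proof}

\begin{assertion}\label{a-baire}
Suppose that $\delta>|Y|$ is inaccessible and $\Q_{<\delta}$ is precipitous. Then there are a nonempty Baire space $B$ with $|B|\le\delta$ and a continuous map $\ph:B\to Y$ such that $\ph(W)\notin\cI$ for every nonempty open $W\subset B$.
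\end{assertion}
\begin{proof}
We may assume that $Y\in V_\delta$. By Assertion~\ref{a-generic}, $(H,S)\in\Q_{<\delta}$. Put
\[
P=\{p\in\Q_{<\delta}:p\le(H,S)\}.
\]
Choose an $M$-generic point $y(M)$ for each $M\in S$. For $p\in P$ and $E\subset Y$ let
\[
p|E=\bigl(A_p,\{M\in S_p:y(M\cap H)\in E\}\bigr).
\]
This pair belongs to $P$ exactly when its second coordinate is stationary. Define
\[
\cU_p=\{U\in\tau:p|U\notin P\},\qquad F_p=Y\setminus\bigcup\cU_p.
\]
By Proposition~\ref{p-stat}(c), $q\le p$ implies $\cU_p\subset\cU_q$, and therefore $F_q\subset F_p$.

\begin{lemma*}
For $p\in P$ and $U\in\tau$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $U\cap F_p\ne\emptyset$;
\item[\rm(2)] $p|U\in P$;
\item[\rm(3)] $p|(U\cap F_p)\in P$;
\item[\rm(4)] $U\cap F_p\notin\cI$.
\end{itemize}
\end{lemma*}
\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are immediate.

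(2)$\Rightarrow$(3). It is enough to see that $p|\bigcup\cU_p\notin P$. Suppose otherwise. Since $\cU_p\in H$, there are stationarily many $M\in S_p$ such that $\cU_p\in M$ and $y(M\cap H)\in\bigcup\cU_p$. By (G2), for each of them there is $U_M\in\cU_p\cap M$ containing $y(M\cap H)$. By Proposition~\ref{p-stat}(b), $U_M$ has a constant value $U'$ on a stationary set. Then $p|U'\in P$, which contradicts $U'\in\cU_p$.

(3)$\Rightarrow$(4). Let $E=U\cap F_p$. By stationarity there is $M\in S_p$ with $E\in M$ and $y(M\cap H)\in E$. By (G1), $E\notin\cI$.
\end{proof}

Give $P$ the discrete topology and consider the subspace
\[
B=\Bigl\{(s,y)\in P^\om\times Y:\ s(0)\ge s(1)\ge\dots,\quad y\in\bigcap_{n\in\om}F_{s(n)}\Bigr\}
\]
of $P^\om\times Y$. Clearly, $|B|\le\delta$. Let $\ph(s,y)=y$.

For a nonempty finite decreasing sequence $\sigma$ in $P$ (repetitions allowed) and $U\in\tau$ put
\[
[\sigma,U]=\{(s,y)\in B:\sigma\subset s,\ y\in U\}.
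\]
These sets form a base of $B$. If $p$ is the last term of $\sigma$, then $\sigma$ can be continued by repeating $p$, so
\begin{equation}\label{e-image}
\ph([\sigma,U])=U\cap F_p.
\end{equation}
By the Lemma, $B$ is nonempty (take $U=Y$), and the image of a nonempty open set never belongs to $\cI$.

We now prove that $B$ is Baire. Let $W\subset B$ be nonempty and open, and let $O_n$, $n\in\om$, be dense open subsets of $B$. We describe a strategy for Empty. Before move $n$, Empty chooses a nonempty basic set
\[
[\sigma_n,U_n]\subset W\cap O_n
\]
and then plays
\[
e_n=p_n|(U_n\cap F_{p_n}),
\]
where $p_n$ is the last term of $\sigma_n$. By \eqref{e-image} and the Lemma, $e_n\in P$.

The first basic set is arbitrary. Suppose that Nonempty answers $e_n$ with $q_n\le e_n$. Then $q_n|U_n=q_n\in P$, so $[\sigma_n{}^\frown q_n,U_n]\neq\emptyset$ by the Lemma and \eqref{e-image}. This open subset of $W$ meets $O_{n+1}$. Hence Empty can choose the next basic set with $\sigma_{n+1}\supset\sigma_n{}^\frown q_n$. The next move is legal, because $e_{n+1}\le p_{n+1}\le q_n$.

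This strategy is not winning. So there are a play following it and a set $N$ that satisfies all $e_n$. Then $N\cap H\in S$, and the point $y=y(N\cap H)$ lies in $U_n\cap F_{p_n}$ for all $n$. Put $s=\bigcup_n\sigma_n$. Each term of $s$ is above some $p_n$, so $(s,y)\in B$. Therefore
\[
(s,y)\in\bigcap_n[\sigma_n,U_n]\subset W\cap\bigcap_nO_n. \qedhere
\]
\end{proof}

The next assertion is known; compare \cite{bur97,tod07,rt20}. We include a proof in the form we need. It is the end-extension argument of Foreman, Magidor and Shelah \cite{fms88} and Woodin \cite{woo88}, combined with Shelah's reflection of semistationary sets at a strongly compact cardinal.

\begin{assertion}\label{a-tower}
If $\kappa$ is strongly compact, then $\Q_{<\kappa}$ is precipitous.
\end{assertion}
\begin{proof}
Put $X=V_{\kappa+1}$. We say that a set $N$ \emph{catches} $D\subset\Q_{<\kappa}$ if $N$ satisfies some member of $D\cap N$.

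\begin{lemma*}
Let $D\subset\Q_{<\kappa}$ be dense, let $0<\nu<\kappa$, and let $N\prec H_\theta$ be countable with $\kappa,D,\nu\in N$. Then there is a countable $N'\prec H_\theta$ such that $N\subset N'$, $N'\cap V_\nu=N\cap V_\nu$, and $N'$ catches $D$.
\end{lemma*}
\begin{proof}
Write $M\sqsubset M'$ if $M\subset M'$ and $M\cap V_\nu=M'\cap V_\nu$. Let $R$ be the set of those $M\in[X]^{\le\om}$ for which no countable $M^*\prec(X,\in)$ with $M\sqsubset M^*$ catches $D$. We first show that $R$ is nonstationary.

Assume that $R$ is stationary. For $W\in\cP_\kappa(X)$ with $V_\nu\subset W$ put
\[
R_W=\{M'\in[W]^{\le\om}:M\sqsubset M'\text{ for some }M\in R\}.
\]
We claim that some $R_W$ is stationary. If not, choose for each $W$ countably many operations on $W$, including the constant $\emptyset$, under which no member of $R_W$ is closed. Enumerate their compositions, including projections, as $g^W_{n,k}:W^k\to W$, $n,k\in\om$. Fix a fine $\kappa$-complete ultrafilter on $\cP_\kappa(X)$. For $\bar x\in X^k$ let $g_{n,k}(\bar x)=v$ if $v\in V_\nu$ and $g^W_{n,k}(\bar x)=v$ for almost all $W$. If there is no such $v$, let $g_{n,k}(\bar x)=\emptyset$.

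Take $M\in R$ closed under all $g_{n,k}$. Almost all $W$ contain $M\cup V_\nu$. For such $W$, the closure of $M$ under the $g^W_{n,k}$ is not in $R_W$, so
\[
g^W_{n,k}(\bar x)=v\quad\text{for some } n,k\in\om,\ \bar x\in M^k,\ v\in V_\nu\setminus M.
\]
There are fewer than $\kappa$ such quadruples $(n,k,\bar x,v)$, so one of them works for almost all $W$. Then $v=g_{n,k}(\bar x)\in M$. This contradiction proves the claim.

Fix $W$ with $R_W$ stationary and a bijection $\pi:W\to A$, where $A\in V_\kappa$. Choose $r\in D$ below the condition $(A,\{\pi[M']:M'\in R_W\})$. By Proposition~\ref{p-stat}(c), there is a countable $M^*\prec(X,\in)$ that contains $r$, satisfies $r$, and is closed under $\pi$ and $\pi^{-1}$. Then $M^*\cap W\in R_W$, so $M\sqsubset M^*$ for some $M\in R$. Since $M^*$ catches $D$, this contradicts the definition of $R$.

Thus $R$ is nonstationary. As $R\in N$, we have $N\cap X\notin R$. Choose a countable $M^*\prec(X,\in)$ that catches $D$ and has $N\cap X\sqsubset M^*$. Put
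\[
N'=\{f(x): f\in N\text{ is a function with domain }V_\kappa,\ x\in M^*\cap V_\kappa\}.
\]
Constant functions and the identity show that $N\cup(M^*\cap V_\kappa)\subset N'$.

The set $M^*\cap V_\kappa$ is closed under forming finite tuples. Given functions $f_1,\dots,f_k\in N$ with domain $V_\kappa$ and an existential formula, $N$ contains a function on $V_\kappa$ that assigns to $(x_1,\dots,x_k)$ a witness in $H_\theta$ for the parameters $f_1(x_1),\dots,f_k(x_k)$, whenever there is one. By the Tarski--Vaught test, $N'\prec H_\theta$.

Every element of $N'\cap V_\kappa$ has the form $f(x)$ with $x\in M^*\cap V_\kappa$ and $f:V_\kappa\to V_\kappa$ in $N$. Such an $f$ lies in $N\cap X\subset M^*$. Hence $N'\cap V_\kappa=M^*\cap V_\kappa$, and $N'$ is as required.
\end{proof}

Let $\Sigma$ be a strategy for Empty with first move $e_0$. Take a countable $N_0\prec H_\theta$ that contains $\kappa$ and $\Sigma$ and satisfies $e_0$.

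Suppose that a countable $N_n\prec H_\theta$ with $N_0\subset N_n$ contains a position $(e_0,q_0,\dots,e_n)$ following $\Sigma$ and satisfies $e_n$. Let $D$ consist of the conditions incompatible with $e_n$ and of the answers of $\Sigma$ to all moves $q\le e_n$ in this position. Then $D$ is dense and $D\in N_n$. Apply the Lemma to $N_n$, $D$ and an ordinal $\nu\in N_n\cap\kappa$ with $A_{e_n}\subset V_\nu$. We get $N_{n+1}\supset N_n$ that satisfies some $r\in D\cap N_{n+1}$ and has
\[
N_{n+1}\cap A_{e_n}=N_n\cap A_{e_n}.
\]
The model $N_{n+1}$ contains and satisfies both $e_n$ and $r$. So the countable subsets of $A_{e_n}\cup A_r$ satisfying both form a stationary set, and $e_n$ and $r$ are compatible. Therefore $r$ is the answer of $\Sigma$ to some move $q_n$, which can be chosen in $N_{n+1}$. Put $e_{n+1}=r$.

The sets $A_{e_n}$ increase, so $\bigcup_mN_m$ and $N_n$ have the same intersection with $A_{e_n}$. Hence $\bigcup_mN_m$ satisfies all $e_n$, and $\Sigma$ is not winning.
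\end{proof}

To deal with spaces above a strongly compact cardinal, we use reflection.

\begin{assertion}\label{a-reflect}
Let $\kappa$ be strongly compact, let $Y$ be a countably tight space, let $d$ be a metric on $Y$, and let $\ep>0$. If $\cP_\kappa(Y)\subset\cI_\ep$, then $Y\in\cI_\ep$.
\end{assertion}
\begin{proof}
For each $W\in\cP_\kappa(Y)$ choose $n_W:W\to\om$ with $\ep$-fragmented fibers. Exhaust each fiber by successively removing relatively open sets of diameter at most $\ep$. This gives an ordinal-valued function $r_W$ on $W$ such that, for all $k$ and $\alpha$,
\begin{itemize}
\item[(i)] the set $\{n_W=k,\ r_W\le\alpha\}$ is open in $\{n_W=k\}$;
\item[(ii)] the set $\{n_W=k,\ r_W=\alpha\}$ has diameter at most $\ep$.
\end{itemize}
Fix a fine $\kappa$-complete ultrafilter on $\cP_\kappa(Y)$. Let $Y_k$ be the set of those $y$ for which $n_W(y)=k$ for almost all $W$. Write $y\preceq y'$ if $r_W(y)\le r_W(y')$ for almost all $W$. By countable completeness, $Y=\bigcup_kY_k$ and $\preceq$ is a well-founded total preorder.

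Let $\emptyset\ne C\subset Y_k$, and let $C_0$ be the set of $\preceq$-least elements of $C$. By (ii), $\diam C_0\le\ep$. If $C_0$ is not open in $C$, then some $y\in C_0$ is in the closure of a countable set $E\subset C\setminus C_0$. For almost all $W$ we have $E\cup\{y\}\subset\{n_W=k\}$ and $r_W(x)>r_W(y)$ for all $x\in E$, contrary to (i). Thus each $Y_k$ is $\ep$-fragmented.
\end{proof}

The remaining assertions are needed only for Theorem~\ref{t-sharp}. The first gives an analogue, at $\aleph_\om$, of the coanalytic set without perfect subsets used in \cite{np92}. The set $\lambda^\om$ carries the product of the discrete topologies.

\begin{assertion}\label{a-thin}
Suppose that $0^\#$ does not exist, and let $\lambda=\aleph_\om$. Then there is $Z\subset\lambda^\om$ with $|Z|>\lambda$ such that every continuous map from a nonempty Baire space to $Z$ is constant on a nonempty open set.
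\end{assertion}
\begin{proof}
Put $\mu=\lambda^+$ and $\lambda_n=\aleph_n$. By Jensen's covering theorem, $\mu$ is also the successor of $\lambda$ in $L$ \cite[Chapter 18]{jech}. Let $\mathcal L_n$ be the language with $\in$, a constant $c$ and constants $c_\xi$, $\xi<\lambda_n$. We code its formulas by elements of $L_{\lambda_n}$. For ordinals $\beta\ge\lambda$ and $\gamma<\beta$, let $\Th_n(\beta,\gamma)$ be the $\mathcal L_n$-theory of $L_\beta$ with $c$ interpreted as $\gamma$ and $c_\xi$ as $\xi$. It is a constructible subset of $L_{\lambda_n}$, so it belongs to $L_\lambda$. Since $|L_\lambda|=\lambda$, we may work in $(L_\lambda)^\om$. Put
\[
z_\gamma=(\Th_n(\mu,\gamma))_{n\in\om},\qquad Z=\{z_\gamma:\lambda\le\gamma<\mu\}.
\]

The structure $L_\mu$ has definable Skolem functions, and $\lambda$ is its largest cardinal. Hence the Skolem hull of $\lambda\cup\{\gamma\}$ in $L_\mu$ contains a surjection $\lambda\to\gamma$, and so contains all ordinals below $\gamma$. If $z_\gamma=z_{\gamma'}$, then the two hulls are isomorphic by a map taking $\gamma$ to $\gamma'$, so $\gamma=\gamma'$. Thus $|Z|=\mu$.

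Let $B$ be a nonempty Baire space and let $g:B\to Z$ be continuous, with coordinates $g_n$. Force with the nonempty open subsets of $B$. For each $n$, a generic filter contains a set on which $g_n$ is constant; denote the value by $z^*(n)$. Each finite initial segment of $z^*$ is an initial segment of some $z_\gamma$. Therefore $\Gamma=\bigcup_nz^*(n)$ is a complete consistent theory that extends the theory of $(L_\mu,\in)$, and its $\mathcal L_n$-part is $z^*(n)$. Let $\mathfrak M$ be the model of $\Gamma$ made of the closed Skolem terms.

We claim that $\mathfrak M$ is forced to be well-founded. Otherwise some condition $U$ forces that $(\dot t_k)$ is a sequence of closed Skolem terms such that all the sentences $\dot t_{k+1}\in\dot t_k$ belong to $\Gamma$. Choose disjoint families $\mathcal W_k$ of nonempty open subsets of $U$, each with union dense in $U$ and each refining the previous one, as follows. Every $W\in\mathcal W_k$ decides $\dot t_0,\dots,\dot t_k$, and $g_n$ is constant on $W$ for some $n$ such that $\mathcal L_n$ contains all constants of these terms. As $B$ is Baire, there is $b\in\bigcap_k\bigcup\mathcal W_k$. The members of the $\mathcal W_k$ containing $b$ decide a single sequence of terms $(t_k)$, and all the sentences $t_{k+1}\in t_k$ belong to $\bigcup_ng_n(b)$. This gives an infinite $\in$-descending sequence in $L_\mu$, which is impossible.

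By condensation, the transitive collapse of $\mathfrak M$ is some $L_\beta$. If a sentence $t\in c_\xi$ belongs to $z^*(n)$, then so does $t=c_\eta$ for some $\eta<\xi$, because this is true of every $\Th_n(\mu,\gamma)$. By induction, $c_\xi$ is interpreted in $L_\beta$ as $\xi$. If $\gamma$ interprets $c$, then $z^*=(\Th_n(\beta,\gamma))_{n\in\om}$, and this sequence belongs to the ground model.

So some condition $W$ forces $z^*=z$ for a ground model sequence $z$. Then $g=z$ on $W$. Indeed, if $b\in W$ and $g_n(b)\ne z(n)$, then a neighborhood of $b$ inside $W$ forces $z^*(n)\ne z(n)$.
\end{proof}

We turn $Z$ into a compact space by means of a tree. The use of trees in these questions is due to Haydon \cite{hay95,hay99}. Ours is a variant of the trees of well-ordered sets of reals studied by Kurepa and Todorcevic; compare \cite{tod05}.

Let $\lambda$ and $Z$ be as in Assertion~\ref{a-thin}. Order $\lambda^\om$ and each $\lambda^n$ lexicographically; the sets $\lambda^n$ are then well-ordered. Let $T$ be the tree of all continuous strictly decreasing maps $t:\alpha+1\to Z$, $\alpha<\om_1$, ordered by inclusion. For such $t$ put
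\[
\rho(t)=t(\alpha),\qquad \hat t=\{s\in T:s\subset t\}.
\]
Give $T$ the interval topology, in which each $\hat t$ is open and is naturally homeomorphic to $\alpha+1$. By continuity, a node of limit height is determined by its predecessors, so $T$ is Hausdorff. It is also locally compact and scattered. Let $K_Z=T\cup\{\infty\}$ be its one-point compactification, and let $\chi_t\in C(K_Z)$ be the characteristic function of $\hat t$.

A compact open set $A\subset T$ is covered by finitely many sets $\hat t$ with $t\in A$. Hence the set $\max A$ of its maximal elements is finite, and $A\subset\bigcup\{\hat t:t\in\max A\}$.

\begin{assertion}\label{a-namioka}
The space $K_Z$ has the Namioka property.
\end{assertion}
\begin{proof}
We begin with two-valued functions.

\begin{lemma*}
Let $B$ be a nonempty Baire space. Suppose that $\psi$ assigns a clopen set $\psi(b)\subset K_Z$ to each $b\in B$ so that $\{b:x\in\psi(b)\}$ is clopen for every $x\in K_Z$. Then $\psi$ is constant on a nonempty open set.
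\end{lemma*}
\begin{proof}
The fibers of $\psi$ are closed, so it suffices to find a somewhere dense fiber. We may therefore replace $B$, finitely many times, by a Baire subspace that is dense in a nonempty open set. By the Banach category theorem, every nonmeager set contains such a subspace.

Shrinking $B$ and passing to complements if necessary, we may assume that $\infty\notin\psi(b)$ for all $b$. We may also assume that $|\max\psi(b)|$ has a constant value $m$. The case $m=0$ is trivial. Let $t_1,\dots,t_m$ be the maximal elements of one of the sets $\psi(b)$. Shrinking again, assume that $t_1,\dots,t_m\in\psi(b)$ for all $b$.

No node extends two of the $t_i$. So each $t_i$ has exactly one extension $u_i(b)$ in $\max\psi(b)$, and $\max\psi(b)=\{u_1(b),\dots,u_m(b)\}$. The set
\[
O_b=\{b'\in B:u_1(b),\dots,u_m(b)\in\psi(b')\}
\]
is an open neighborhood of $b$, and $u_i(b)\subset u_i(b')$ for $b'\in O_b$. Thus the maps $g_i=\rho\circ u_i$ satisfy
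\begin{equation}\label{e-mono}
g_i(b')\le g_i(b)\ \text{ for }b'\in O_b,\ \text{ with equality only if }u_i(b')=u_i(b).
\end{equation}

Given $i$, $n$ and a nonempty open $W$, choose $b\in W$ with the least value of $g_i(b)\rs n$. By \eqref{e-mono}, the map $g_i(\cdot)\rs n$ is constant on $W\cap O_b$. So this map is locally constant on a dense open set. Passing to a dense $G_\delta$-set, we may assume that all $g_i:B\to Z$ are continuous. By the choice of $Z$, we may then assume that they are constant.

Now \eqref{e-mono} shows that all $u_i$ are constant on $O_b$. So on $O_b$ the values of $\psi$ are clopen subsets of one countable compact set. There are only countably many such subsets, and hence some fiber of $\psi$ is somewhere dense.
\end{proof}

Let $B$ be a nonempty Baire space, let $\ph:B\to C_p(K_Z)$ be continuous, and let $\ep>0$. Since $K_Z$ is scattered, the range of each $\ph(b)$ is a countable compact set. It is therefore contained in a finite union of pairwise disjoint closed intervals with rational endpoints and of length at most $\ep$. There are countably many such unions $C$, and the sets $\{b:\ph(b)(K_Z)\subset C\}$ are closed. For some $C$ this set contains a nonempty open $W$.

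For each of the finitely many intervals $J$ making up $C$, the Lemma applies to the map $b\mapsto\ph(b)^{-1}(J)$ on any nonempty open subset of $W$. Hence all these maps are constant on some nonempty open $W'\subset W$, and $\diam\ph(W')\le\ep$.
\end{proof}

\begin{assertion}\label{a-notfrag}
The subspace $\{\chi_t:t\in T\}$ of $C_p(K_Z)$ is not $\sigma$-fragmented by the norm.
\end{assertion}
\begin{proof}
Suppose that it is. Distinct functions $\chi_t$ are at distance $1$, so $T=\bigcup_kT_k$, where each $\{\chi_t:t\in T_k\}$ is scattered in the pointwise topology.

Take $N\prec H_\theta$ of size $\lambda$ with $\lambda\subset N$ and $Z,T,(T_k)\in N$, and pick $z\in Z\setminus N$. Let $M\prec N$ be countable and contain $Z$, $T$, $(T_k)$ and all $z(n)$. Then $z\notin M$, while $z\rs n\in M$ for all $n$. We have the following property.
\begin{itemize}
\item[$(*)$] If $D\in M$, $z\in D\subset Z$ and $n\in\om$, then there is $x\in D\cap M$ with $x>z$ and $x\rs n=z\rs n$.
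\end{itemize}
Indeed, the set $\{x\in D:x\rs n=z\rs n\}$ belongs to $M$, so $z$ is not its greatest element. For some $l$ it therefore has an element $x$ with $x\rs l>z\rs l$, and such an $x$ can be found in $M$.

Applying $(*)$ to $D=Z$, we see that $z$ is the limit of a strictly decreasing sequence of elements of $Z\cap M$.

We construct $t_0\subsetneq t_1\subsetneq\dots$ in $T\cap M$ so that, for all $k$,
\begin{itemize}
\item[(i)] $\rho(t_k)>z$ and $\rho(t_k)\rs k=z\rs k$;
\item[(ii)] no $v\in T_k$ with $v\supset t_{k+1}$ has $\rho(v)=z$.
\end{itemize}
Let $t_0=(x)$ for any $x\in Z\cap M$ with $x>z$. Given $t_k$, put
\[
E=\{v\in T_k\cap M:v\supset t_k,\ \rho(v)>z\}.
\]
There is $u\in T\cap M$ such that $u\supset t_k$, $\rho(u)>z$, and no member of $E$ extends $u$. If $E=\emptyset$, take $u=t_k$. Otherwise, by scatteredness, there are $v\in E$ and a finite $F\subset T$ such that $\chi_w\rs F\ne\chi_v\rs F$ for all $w\in E\setminus\{v\}$. The node $v$ has infinitely many immediate successors $v{}^\frown x$ with $x\in Z\cap M$ and $z<x<\rho(v)$. Let $u$ be one of them that is not extended by any member of $F$. Then $\chi_w\rs F=\chi_v\rs F$ for all $w\supset u$, so no such $w$ is in $E$.

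The set $D=\{\rho(v):v\in T_k,\ v\supset u\}$ belongs to $M$. If $z\in D$, then $(*)$ and elementarity give a member of $E$ extending $u$. So $z\notin D$. Put $t_{k+1}=u{}^\frown x$, where $x\in Z\cap M$, $z<x<\rho(u)$ and $x\rs(k+1)=z\rs(k+1)$. Then (i) and (ii) are satisfied.

Let $t=(\bigcup_kt_k){}^\frown z$. By (i), $t$ is strictly decreasing and continuous, so $t\in T$. By (ii), $t$ belongs to no $T_k$, a contradiction.
\end{proof}

\section{Main results}

\begin{theorem}\label{t-general}
Let $Y$ be a space and let $d$ be a lower semicontinuous metric on $Y$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] there is a Woodin cardinal $\delta>|Y|$;
\item[\rm(b)] there is a strongly compact cardinal $\delta$, and $Y$ is countably tight.
\end{itemize}
Then $(Y,d)$ has the generic continuity property if and only if $Y$ is $\sigma$-fragmented by $d$. If these conditions fail, then some continuous map from a nonempty Baire space of cardinality at most $\delta$ to $Y$ has no point of $d$-continuity.
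\end{theorem}
\begin{proof}
One direction is Proposition~\ref{p-jnr}. Suppose that $Y\notin\cI_\ep$ for some $\ep>0$. In case (b), Assertion~\ref{a-reflect} lets us replace $Y$ by a subspace of size less than $\delta$ with the same property. So in both cases $|Y|<\delta$. The tower $\Q_{<\delta}$ is precipitous by Proposition~\ref{p-woodin} or Assertion~\ref{a-tower}, and $\cI_\ep$ is local by Assertion~\ref{a-local}(a).

Take $\ph:B\to Y$ from Assertion~\ref{a-baire} for $\cI=\cI_\ep$. Sets of diameter at most $\ep$ belong to $\cI_\ep$. Hence $\diam\ph(W)>\ep$ for every nonempty open $W\subset B$, and $\ph$ is nowhere $d$-continuous.
\end{proof}

The supremum metric is lower semicontinuous on the countably tight space $C_p(K)$. If the weight of $K$ is less than an inaccessible cardinal, then so is $|C(K)|$. Thus Theorem~\ref{t-general} gives the characterization of co-Namioka spaces.

\begin{theorem}\label{t-compact}
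Let $K$ be a compact space. Suppose that there is a strongly compact cardinal, or a Woodin cardinal greater than the weight of $K$. Then $K$ has the Namioka property if and only if $C_p(K)$ is $\sigma$-fragmented by the norm.
\end{theorem}

The same reasoning applies to weak topologies.

\begin{theorem}\label{t-banach}
Let $E$ be a Banach space. Suppose that there is a strongly compact cardinal, or a Woodin cardinal greater than the density of $E$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] every weakly continuous map from a Baire space to $E$ is norm continuous at all points of a dense $G_\delta$-set;
\item[\rm(b)] $E$ with the weak topology is $\sigma$-fragmented by the norm.
\end{itemize}
\end{theorem}

\begin{cor}
If there is a strongly compact cardinal, then one Baire space $B_0$ tests the Namioka property: a compact space $K$ has this property if and only if every continuous map $B_0\to C_p(K)$ is norm continuous at all points of a dense $G_\delta$-set.
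\end{cor}
\begin{proof}
Let $\kappa$ be strongly compact. Let $B_0$ be the topological sum of one copy of each Baire space of cardinality at most $\kappa$. If $K$ fails the Namioka property, then Theorem~\ref{t-general} gives a continuous, nowhere norm continuous map from a nonempty summand to $C_p(K)$. Extend it by zero to $B_0$.
\end{proof}

Assertions~\ref{a-thin}, \ref{a-namioka} and~\ref{a-notfrag} show that large cardinals cannot be avoided.

\begin{theorem}\label{t-sharp}
If $0^\#$ does not exist, then there is a scattered compact space $K$ with the Namioka property such that $C_p(K)$ is not $\sigma$-fragmented by the norm.
\end{theorem}

The hypothesis of Theorem~\ref{t-sharp} holds in $L$. Together with Theorem~\ref{t-compact}, this gives our last statement.

\begin{cor}
Assume that ZFC is consistent with a strongly compact cardinal or with a proper class of Woodin cardinals. Then the statement ``a compact space $K$ has the Namioka property if and only if $C_p(K)$ is $\sigma$-fragmented by the norm'' is independent of ZFC.
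\end{cor}

\begin{thebibliography}{99}

\bibitem{arh92} A.~V. Arhangel'skii, Topological Function Spaces, Kluwer, Dordrecht, 1992.

\bibitem{bm07} J.~M. Borwein, W.~B. Moors, Non-smooth analysis, optimisation theory and Banach space theory, in: E.~Pearl (Ed.), Open Problems in Topology II, Elsevier, Amsterdam, 2007.

\bibitem{bur97} D.~R. Burke, Precipitous towers of normal filters, J. Symbolic Logic 62 (1997) 741--754.

\bibitem{fms88} M.~Foreman, M.~Magidor, S.~Shelah, Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I, Ann. of Math. 127 (1988) 1--47.

\bibitem{hay95} R.~Haydon, Baire trees, bad norms and the Namioka property, Mathematika 42 (1995) 30--42.

\bibitem{hay99} R.~Haydon, Trees in renorming theory, Proc. London Math. Soc. 78 (1999) 541--584.

\bibitem{jnr93} J.~E. Jayne, I.~Namioka, C.~A. Rogers, Topological properties of Banach spaces, Proc. London Math. Soc. 66 (1993) 651--672.

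\bibitem{jech} T.~Jech, Set Theory, third millennium ed., Springer, Berlin, 2003.

\bibitem{lar04} P.~B. Larson, The Stationary Tower, University Lecture Series 32, Amer. Math. Soc., Providence, 2004.

\bibitem{nam74} I.~Namioka, Separate continuity and joint continuity, Pacific J. Math. 51 (1974) 515--531.

\bibitem{np92} I.~Namioka, R.~Pol, Mappings of Baire spaces into function spaces and Kade\v c renorming, Israel J. Math. 78 (1992) 1--20.

\bibitem{rt20} D.~Raghavan, S.~Todorcevic, Proof of a conjecture of Galvin, Forum Math. Pi 8 (2020) e15; arXiv:1809.00922.

\bibitem{tal85} M.~Talagrand, Espaces de Baire et espaces de Namioka, Math. Ann. 270 (1985) 159--164.

\bibitem{tod05} S.~Todorcevic, Representing trees as relatively compact subsets of the first Baire class, Bull. Acad. Serbe Sci. Arts, Cl. Sci. Math. Nat., Sci. Math. 30 (2005) 29--45.

\bibitem{tod07} S.~Todorcevic, Universally meager sets and principles of generic continuity and selection in Banach spaces, Adv. Math. 208 (2007) 274--298.

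\bibitem{woo88} W.~H. Woodin, Supercompact cardinals, sets of reals, and weakly homogeneous trees, Proc. Nat. Acad. Sci. USA 85 (1988) 6587--6591.

\end{thebibliography}

\end{document}
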